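\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ind}{{\tt Ind}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{A local criterion for coloring intersections of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a finite set carries $k$ matroids, and that each of them can be covered by $t$ independent sets. How many sets are needed for a cover if they must be independent in all the matroids at once? Aharoni and Berger proved that $2t$ sets suffice for two matroids. For general $k$, Aharoni, Berger, Guo and Kotlar obtained $(2k-1)t$, leaving open whether the factor can be lowered to $k$.

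We prove that it can. The bound follows from a local criterion: $q$ colors suffice if, at every element, the densities of the matroids containing that element add up to at most $q$. The colors may be taken from lists, and the color classes may be required to be balanced.

We also give a version for independent transversals, and show that with one more color any two colorings are joined by recolorings of single elements.
\end{abstract}

\section{Introduction}

A coloring of a simplicial complex $X$ is a coloring of its vertices in which every color class is a face. The least possible number of colors is $\chi(X)$. The list chromatic number $\chi_\ell(X)$ is the least $q$ such that a coloring exists whenever each vertex must take its color from a given list of $q$ colors. For a matroid $M$ with rank function $r$, regarded as its complex of independent sets, both numbers are known. Edmonds \cite{Ed} and Seymour \cite{Se} proved that $\chi(M)=\chi_\ell(M)=\lceil d(M)\rceil$, where
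\[ d(M)=\max_{A\neq\emptyset}\frac{|A|}{r(A)} \]
is the \emph{density} of $M$.

Intersections of matroids are much harder. Coloring them includes edge coloring of $k$--partite hypergraphs, and for two matroids it includes Rota's basis conjecture. Aharoni and Berger \cite{AB} used topological methods to show that $\chi(M_1\cap M_2)\leq 2\max_i\chi(M_i)$, and Berger and Guo \cite{BG} sharpened this to $\chi(M_1)+\chi(M_2)$. For $k$ matroids the best general bound we know of is
\[ \chi_\ell(M_1\cap\cdots\cap M_k)\leq (2k-1)\max_i\chi(M_i), \]
due to Aharoni, Berger, Guo and Kotlar \cite{ABGK}. The factor $k$ is valid for two matroids, and for any number of partition matroids. Their work leaves open whether it is valid in general, and this is the problem that we settle.

It costs nothing to let the matroids live on different sets. A \emph{matroid system} $\M$ on a finite set $V$ consists of loopless matroids $M_1,\ldots,M_k$ on non-empty ground sets $E_1,\ldots,E_k\subseteq V$. A set $\sigma\subseteq V$ is \emph{independent} if $\sigma\cap E_i$ is independent in $M_i$ for all $i$. The \emph{load} of an element $v$ is
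\[ D(v)=\sum_{i\,:\,v\in E_i} d(M_i). \]
Our main theorem says that a bound on the loads is all that is needed.

\bigskip\noindent
{\bf Theorem \ref{mainTheorem}}
\emph{Let $\M$ be a matroid system on $V$, and $q$ a positive integer such that
\[ q\geq D(v) \]
for every element $v$. Give each element a list of $q$ colors. Then $V$ can be colored from the lists so that all color classes are independent, and so that a color occurring in $n_c$ lists is used at most $\lceil n_c/q\rceil$ times.}

\bigskip
When all ground sets are equal we get the answer to the problem.

\bigskip\noindent
{\bf Corollary \ref{mainCorollary}}
\emph{If $M_1,\ldots,M_k$ are loopless matroids on a common ground set, then}
\[ \chi_\ell(M_1\cap\cdots\cap M_k)\leq\Big\lceil\sum_{i=1}^k d(M_i)\Big\rceil\leq\sum_{i=1}^k\chi(M_i)\leq k\max_i\chi(M_i). \]

Since $\chi(M_i)\leq\chi(M_1\cap\cdots\cap M_k)$, the corollary also implies the other list coloring bound of \cite{ABGK}, that $\chi_\ell\leq k\chi$ for intersections of $k$ matroids.

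\begin{example}\label{planeExample}
\emph{Let $p$ be a prime power, $k=p+1$, and $V=\mathbb{F}_p^2\times\{1,\ldots,m\}$. Each of the $k$ parallel classes of lines in $\mathbb{F}_p^2$ defines a partition matroid on $V$, in which a set is independent if it has at most one element over each line of the class. These matroids have density $t=pm$, so Corollary~\ref{mainCorollary} gives a coloring with $kt$ colors.}

\emph{Any two elements of $V$ lie over a common line, and therefore $p^2m=(k-1)t$ colors are necessary. Thus for infinitely many $k$ the best possible factor is at least $k-1$. We do not determine where between $k-1$ and $k$ it lies.}
\end{example}

The plan of the proof resembles that of Engstr\"om's work on Tverberg graphs \cite{En}. He represents partial colorings of a graph $G$ as faces of the independence complex of $G\square K_q$, which has one level for each color. A step in his argument removes a set of vertices that he calls a squid, and a local count of what squids can cover proves that the complex is highly connected. We have analogues of the levels, the squids and the local count. We do not remove the squids one at a time. Instead we average over all of them, with weights taken from a homology class.

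\begin{remark}
\emph{The averaging is a Laplacian argument, and its parts have precedents. Aharoni, Berger and Meshulam \cite{ABM} used Laplacians to bound the connectivity of flag complexes, and their results cover intersections of partition matroids. Lew \cite{Le} observed that the loss in the spectral gap is subadditive under intersection of complexes. Kook, Reiner and Stanton \cite{KRS} described the Laplacian spectrum of one matroid in terms of its flats, and Lemma~\ref{flatLemma} is an elementary weighted estimate of that kind. When all but one of the matroids are partition matroids, Arndt, Moseley, Pruhs and Zlatin \cite{AMPZ} have the bound $\chi\leq 1+\sum_i(\chi(M_i)-1)$, which in that case is better than $\sum_i\chi(M_i)$.}
\end{remark}

\subsection{Notation}

For matroids we follow Oxley \cite{Ox}. The rank function and closure operator of $M_i$ are $r_i$ and $\cl_i$. For $x:V\to\mathbb{R}$ we put $x(A)=\sum_{v\in A}x(v)$. All complexes are finite and contain the empty face, and $X[W]$ is the subcomplex of $X$ induced on $W$.

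Chains have real coefficients and are graded by the \emph{cardinality} of faces. So $C_s(X)$ is spanned by the faces with $s$ vertices, and $H_s(X)$ is the group usually written $\tilde H_{s-1}(X;\mathbb{R})$. We measure connectivity by
\[ \eta(X)=\min\{s\mid H_s(X)\neq 0\}, \]
with $\eta(X)=\infty$ if all these groups vanish. The chain complex of a join is the tensor product of the chain complexes of its factors, so the K\"unneth formula gives
\begin{equation}\label{join}
\eta(X*Y)=\eta(X)+\eta(Y).
\end{equation}

\section{Formulation with independence complexes}

The independent sets of a matroid system $\M$ form its \emph{independence complex} $\Ind(\M)$. A graph is the special case in which each edge is a matroid of rank one on two elements. The complex is then the usual independence complex, and the load of a vertex is twice its degree.

\begin{definition}
Let $L$ assign a list of colors to each element of $V$, and let $V_c$ be the set of elements with $c$ in their list. The \emph{level} of the color $c$ is a copy of $\Ind(\M)[V_c]$ on the vertex set $V_c\times\{c\}$. The join of all levels is denoted $\Ind(\M,L)$. The vertex $(v,c)$ has \emph{type} $v$.
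\end{definition}

In a complex whose vertices are divided into types, a face is \emph{colorful} if it has exactly one vertex of each type. The colorful faces of $\Ind(\M,L)$ are precisely the colorings from the lists with independent color classes. Unlike in the complex of \cite{En}, a face may contain several vertices of the same type. This keeps the levels separate, so that (\ref{join}) applies.

Two colorful faces are \emph{adjacent} if they differ in a single vertex and their union is a face. The next theorem turns connectivity into colorful faces. Part (i) is the topological Hall theorem of Aharoni and Haxell \cite{AH}, in the homological form due to Meshulam \cite{Me}. Statements like part (ii) are due to Wdowinski \cite{W}. We include a proof of the form that we use.

\begin{theorem}\label{hall}
Let $X$ be a complex whose vertices are divided into types $1,\ldots,n$. For a set $I$ of types, let $X_I$ be the subcomplex induced by the vertices with type in $I$.
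\begin{itemize}
\item[(i)] If $\eta(X_I)\geq|I|$ for all non-empty $I$, then $X$ has a colorful face.
\item[(ii)] If $\eta(X_I)\geq|I|+1$ for all non-empty $I$, then moreover the adjacency graph of the colorful faces is connected.
\end{itemize}
\end{theorem}

\begin{proof}
Put $m=0$ in case (i) and $m=1$ in case (ii). For disjoint sets of types $I$ and $J$, let $K(I,J)$ be the chain complex of $X_{I\cup J}$ modulo the faces that miss some type in $J$. It has a basis consisting of the faces of $X_{I\cup J}$ in which every type in $J$ occurs. For $j\in J$ and $J'=J\setminus\{j\}$, sorting faces by whether the type $j$ occurs gives a short exact sequence
\begin{equation}\label{ses}
0\to K(I,J')\to K(I\cup\{j\},J')\to K(I,J)\to 0 .
\end{equation}

We claim that
\begin{equation}\label{vanish}
H_s(K(I,J))=0\quad\textrm{if $I\neq\emptyset$ and $s<|I|+|J|+m$.}
\end{equation}
For $J=\emptyset$ this is the hypothesis. Otherwise $H_s(K(I,J))$ lies between $H_s(K(I\cup\{j\},J'))$ and $H_{s-1}(K(I,J'))$ in the long exact sequence of (\ref{ses}), and both are zero by induction on $|J|$.

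Next take $I=\emptyset$ and $s=|J|\geq1$. The long exact sequence contains
\[ H_s(K(\{j\},J'))\to H_s(K(\emptyset,J))\to H_{s-1}(K(\emptyset,J'))\to H_{s-1}(K(\{j\},J')). \]
By (\ref{vanish}) the last group vanishes, and if $m=1$ so does the first. The middle map is therefore onto, and it is bijective if $m=1$. We have $H_0(K(\emptyset,\emptyset))=\mathbb{R}$. Adding the types one at a time, we find that $H=H_n(K(\emptyset,\{1,\ldots,n\}))$ is non-zero, and that it is one-dimensional if $m=1$.

The complex $K(\emptyset,\{1,\ldots,n\})$ is zero below degree $n$, and in degree $n$ it is spanned by the colorful faces. This proves (i). Orient all faces by listing their vertices in order of type. A basis element of degree $n+1$ is the union of two adjacent colorful faces $\sigma$ and $\sigma'$, and its boundary is $\pm(\sigma-\sigma')$. Hence the dimension of $H$ is the number of components of the adjacency graph, which proves (ii).
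\end{proof}

\section{Connectivity of $\Ind(\M)$ and squids}

We begin with two lemmas on chains. The first shows that a homology class has a large coboundary on the non-faces, and the second limits how much of this can be caused by one matroid. Squids record the total over all matroids. After bounding their weight we prove Theorem~\ref{mainTheorem}, and close the section with a conjecture.

\subsection{Connectivity calculations}

Fix a linear order on $V$ and positive weights $x:V\to\mathbb{R}$. Give the exterior algebra of $\mathbb{R}^V$ the inner product for which the standard basis $\{e_\sigma\}_{\sigma\subseteq V}$ is orthonormal, and write its elements as $\varphi=\sum_\sigma\varphi(\sigma)e_\sigma$. For $A\subseteq V$ define
\[ \delta_A\varphi=\xi_A\wedge\varphi,\qquad\textrm{where}\quad \xi_A=\sum_{v\in A}\sqrt{x(v)}\,e_v, \]
and let $\partial_A$ be the adjoint of $\delta_A$. In coordinates,
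\begin{equation}\label{coord}
(\delta_A\varphi)(\tau)=\sum_{v\in\tau\cap A}\epsilon(v,\tau)\sqrt{x(v)}\,\varphi(\tau\setminus\{v\}),
\end{equation}
where $\epsilon(v,\tau)$ is $(-1)$ raised to the number of elements of $\tau$ that precede $v$. The operator $\partial_A$ is contraction with $\xi_A$, so $\partial_A\delta_A+\delta_A\partial_A$ is multiplication by $\|\xi_A\|^2=x(A)$. Consequently
\begin{equation}\label{clifford}
\|\delta_A\varphi\|^2+\|\partial_A\varphi\|^2=x(A)\,\|\varphi\|^2 .
\end{equation}

We abbreviate $\delta=\delta_V$ and $\partial=\partial_V$. In the rescaled basis $e_\sigma/\prod_{v\in\sigma}\sqrt{x(v)}$ the map $\partial$ is the ordinary simplicial boundary. So for a complex $X$ on $V$, the span of $\{e_\sigma\}_{\sigma\in X}$ with the differential $\partial$ computes the homology of $X$.

\begin{lemma}\label{harmonicLemma}
Let $X$ be a complex on $V$ with $H_s(X)\neq0$. Then there is a non-zero $\varphi$, supported on faces of $X$ with $s$ vertices, such that
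\[ \sum_{\tau\notin X}(\delta\varphi)(\tau)^2=x(V)\,\|\varphi\|^2 . \]
\end{lemma}

\begin{proof}
In degree $s$ the boundaries form a proper subspace of the cycles, so there is a non-zero cycle $\varphi$ orthogonal to all boundaries. For $\tau\in X$ we then have $(\delta\varphi)(\tau)=\langle\varphi,\partial e_\tau\rangle=0$. The sum in the statement is therefore $\|\delta\varphi\|^2$. Since $\partial\varphi=0$, this equals $x(V)\|\varphi\|^2$ by (\ref{clifford}).
\end{proof}

\begin{lemma}\label{flatLemma}
Let $M$ be a matroid on $E\subseteq V$ with closure operator $\cl$. Suppose that $\sigma\cap E$ is independent in $M$ whenever $\varphi(\sigma)\neq0$. Then
\[ \sum_{\tau\,:\,\tau\cap E\textrm{ \rm dependent}}(\delta\varphi)(\tau)^2\;\leq\;\sum_\sigma x\big(\cl(\sigma\cap E)\big)\,\varphi(\sigma)^2 . \]
\end{lemma}

\begin{proof}
Define the \emph{class} of a set $\sigma\subseteq V$ to be the pair $(\cl(\sigma\cap E),\,\sigma\setminus E)$. Let $\varphi_{F,R}$ be the part of $\varphi$ that is supported on the sets of class $(F,R)$.

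Consider a set $\tau$ of class $(F,R)$ with $\tau\cap E$ dependent, and an element $v\in\tau$ with $\varphi(\tau\setminus\{v\})\neq0$. The set $(\tau\setminus\{v\})\cap E$ is independent while $\tau\cap E$ is not. It follows that $v\in E$, and that $v$ is in the closure of $(\tau\setminus\{v\})\cap E$. Thus $v\in F$, and $\tau\setminus\{v\}$ also has class $(F,R)$. By (\ref{coord}) this shows that
\[ (\delta\varphi)(\tau)=(\delta_F\,\varphi_{F,R})(\tau). \]
Now square, and sum over the sets $\tau$ one class at a time. By (\ref{clifford}) the result is at most
\[ \sum_{(F,R)}\|\delta_F\,\varphi_{F,R}\|^2\leq\sum_{(F,R)}x(F)\,\|\varphi_{F,R}\|^2 , \]
and the last sum is the right hand side in the lemma.
\end{proof}

\begin{definition}
Let $\sigma$ be a face of $\Ind(\M)$. The \emph{squid} with \emph{body} $\sigma$ has one \emph{arm} $\cl_i(\sigma\cap E_i)$ for each matroid $M_i$. Its \emph{weight} is
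\[ w(\sigma)=\sum_{i=1}^k x\big(\cl_i(\sigma\cap E_i)\big). \]
\end{definition}

An element outside $\sigma$ lies in an arm exactly when it cannot be added to $\sigma$. For a graph the non-empty arms are the edges that meet $\sigma$. Note that an element in several arms contributes to the weight several times.

Call the weights $x$ \emph{admissible} if there are numbers $t_1,\ldots,t_k\geq0$ such that
\[ x(A)\leq t_i\,r_i(A)\ \textrm{ for all $i$ and $A\subseteq E_i$},\qquad \sum_{i\,:\,v\in E_i}t_i\leq1\ \textrm{ for all $v\in V$}. \]

\begin{lemma}\label{squidLemma}
If $x$ is admissible, then $w(\sigma)\leq|\sigma|$ for every face $\sigma$ of $\Ind(\M)$.
\end{lemma}

\begin{proof}
The arm in $M_i$ has rank $|\sigma\cap E_i|$. Hence
\[ w(\sigma)\leq\sum_{i=1}^k t_i\,|\sigma\cap E_i|=\sum_{v\in\sigma}\ \sum_{i\,:\,v\in E_i}t_i\leq|\sigma| . \]
\end{proof}

\begin{theorem}\label{squidTheorem}
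If $x$ is admissible for the matroid system $\M$, then
\[ \eta\big(\Ind(\M)[W]\big)\geq x(W) \]
for every $W\subseteq V$.
\end{theorem}

\begin{proof}
Restrict each $M_i$ to $E_i\cap W$, and discard the matroids that become empty. The weights are still admissible, so we may assume that $W=V$.

Suppose that $H_s(\Ind(\M))\neq0$, and take $\varphi$ from Lemma~\ref{harmonicLemma}. If $\tau$ is not a face, then $\tau\cap E_i$ is dependent in $M_i$ for at least one $i$. Applying Lemma~\ref{flatLemma} to each matroid, and then Lemma~\ref{squidLemma}, we get
\begin{align*}
x(V)\,\|\varphi\|^2&\leq\sum_{i=1}^k\ \sum_{\tau\,:\,\tau\cap E_i\textrm{ dependent in }M_i}(\delta\varphi)(\tau)^2\\
&\leq\sum_{\sigma\in\Ind(\M)} w(\sigma)\,\varphi(\sigma)^2\;\leq\; s\,\|\varphi\|^2 .
\end{align*}
As $\varphi\neq0$, it follows that $s\geq x(V)$.
\end{proof}

\begin{corollary}\label{connCor}
Let $p$ be a positive real number with $p\geq D(v)$ for all $v\in V$. Then $\eta(\Ind(\M)[W])\geq|W|/p$ for every $W\subseteq V$.
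\end{corollary}

\begin{proof}
The constant weights $x(v)=1/p$ are admissible with $t_i=d(M_i)/p$.
\end{proof}

\subsection{Proof of the main Theorem}

It remains to add up the connectivities of the levels.

\begin{theorem}\label{mainTheorem}
Let $\M$ be a matroid system on $V$, and $q$ a positive integer such that
\[ q\geq D(v) \]
for every element $v$. Give each element a list of $q$ colors. Then $V$ can be colored from the lists so that all color classes are independent, and so that a color occurring in $n_c$ lists is used at most $\lceil n_c/q\rceil$ times.
\end{theorem}

\begin{proof}
For each color $c$ put $m_c=\lceil n_c/q\rceil$, and let $Y_c$ be the complex of faces of $\Ind(\M)[V_c]$ with at most $m_c$ vertices. Deleting the faces with more than $m_c$ vertices does not change $H_s$ for $s<m_c$. So for $W\subseteq V_c$, Corollary~\ref{connCor} gives
\[ \eta(Y_c[W])\geq\min\Big\{m_c,\frac{|W|}{q}\Big\}=\frac{|W|}{q}, \]
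where the equality holds because $|W|\leq n_c$.

Let $X$ be the join of the complexes $Y_c$, viewed as a subcomplex of $\Ind(\M,L)$. For a set of types $I\subseteq V$, the complex $X_I$ is the join of the complexes $Y_c[I\cap V_c]$. Every element is in exactly $q$ of the sets $V_c$, so by (\ref{join})
\[ \eta(X_I)\geq\sum_c\frac{|I\cap V_c|}{q}=|I| . \]
By Theorem~\ref{hall}(i) the complex $X$ has a colorful face, and this is a coloring of the required kind.
\end{proof}

\begin{corollary}\label{mainCorollary}
If $M_1,\ldots,M_k$ are loopless matroids on a common ground set, then
\[ \chi_\ell(M_1\cap\cdots\cap M_k)\leq\Big\lceil\sum_{i=1}^k d(M_i)\Big\rceil\leq\sum_{i=1}^k\chi(M_i)\leq k\max_i\chi(M_i). \]
\end{corollary}

\begin{proof}
Every element has load $\sum_i d(M_i)$, so the first inequality follows from Theorem~\ref{mainTheorem}. An independent set contains at most $r_i(A)$ elements of $A$. Hence $d(M_i)\leq\chi(M_i)$, which gives the second.
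\end{proof}

For partition matroids, greedy coloring saves $k-1$ colors compared with $\sum_i\chi(M_i)$. In view of this and of \cite{AMPZ}, it is natural to expect the same saving in general.

\begin{conjecture}
For loopless matroids on a common ground set,
\[ \chi_\ell(M_1\cap\cdots\cap M_k)\leq1+\sum_{i=1}^k(\chi(M_i)-1). \]
\end{conjecture}

This will not follow from a better bound in Corollary~\ref{connCor}, since we will see in the next section that the corollary is sharp. Nor does our argument reach the much stronger conjecture of Aharoni and Berger \cite{AB} for two matroids, by which $\max_i\chi(M_i)+1$ colors should be enough.

\section{The transversal and fractional versions}

Haxell \cite{Ha} proved that if the vertices of a graph of maximal degree $\Delta\geq1$ are partitioned into sets of size at least $2\Delta$, then some independent set meets all parts. In our terms $2\Delta$ is the largest load, and with that reading the statement holds for all matroid systems.

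\begin{corollary}\label{transversal}
Let $\M$ be a matroid system on $V$, and partition $V$ into non-empty sets $U_1,\ldots,U_n$. If $|U_j|\geq D(v)$ for all $j$ and all $v\in V$, then some independent set has exactly one element in each $U_j$.
\end{corollary}

\begin{proof}
Give the elements of $U_j$ type $j$, and use Corollary~\ref{connCor} with $p=\min_j|U_j|$. It shows that $\eta(\Ind(\M)_I)\geq|I|$ for all $I$, so Theorem~\ref{hall}(i) applies.
\end{proof}

The hypothesis cannot be weakened by one. For every $\Delta$, Szab\'o and Tardos \cite{ST} constructed a graph of maximal degree $\Delta$ with parts of size $2\Delta-1$ and no independent transversal.

Non-constant weights give a bound in terms of linear programming. For matroids on a common ground set $V$, let $\nu^*$ be the maximum of $y(V)$ over all $y\geq0$ with $y(A)\leq r_i(A)$ for all $i$ and all $A\subseteq V$.

\begin{corollary}\label{fractional}
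If $M_1,\ldots,M_k$ are loopless matroids on a common ground set, then $\eta(M_1\cap\cdots\cap M_k)\geq\nu^*/k$.
\end{corollary}

\begin{proof}
Take an optimal $y$ and $0<\varepsilon<1$, and put $y'(v)=(1-\varepsilon)y(v)+\varepsilon/|V|$. Since there are no loops, $y'(A)\leq(1-\varepsilon)r_i(A)+\varepsilon\leq r_i(A)$ for all non-empty $A$. The positive weights $y'/k$ are thus admissible with $t_i=1/k$. Apply Theorem~\ref{squidTheorem} and let $\varepsilon$ tend to zero.
\end{proof}

The case of two matroids is in \cite{AB}, and the case of partition matroids follows from \cite{ABM}. To see that Corollaries~\ref{connCor} and~\ref{fractional} are sharp, take Example~\ref{planeExample} with $m=1$ and leave out one parallel class. There remain $k=p$ matroids of density $p$ on $p^2$ points, and $\nu^*=p$. Their intersection consists of $p$ disjoint simplices, one for each line in the omitted class. So $\eta=1$, which equals both lower bounds.

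\section{Recolorings}

Two colorings are related by a \emph{recoloring} if they differ at one element only. Under the hypothesis of Theorem~\ref{mainTheorem} there may be no recolorings at all, as is shown by a matroid of rank one on $q$ elements that all have the same list. This cannot happen if the inequality is strict.

\begin{theorem}
Let $\M$ be a matroid system on $V$, let $q>D(v)$ for every element $v$, and give each element a list of $q$ colors. Then any two colorings from the lists with independent color classes are joined by a sequence of recolorings, during which all color classes stay independent.
\end{theorem}

\begin{proof}
Choose a real number $p$ with $0<p<q$ and $p\geq D(v)$ for all $v$, and let $X=\Ind(\M,L)$. By Corollary~\ref{connCor} and (\ref{join}), every non-empty $I\subseteq V$ satisfies
\[ \eta(X_I)\geq\sum_c\frac{|I\cap V_c|}{p}=\frac{q}{p}\,|I|>|I| . \]
As $\eta$ is an integer or infinite, $\eta(X_I)\geq|I|+1$. By Theorem~\ref{hall}(ii) the adjacency graph of the colorful faces of $X$ is connected, and each of its edges is a recoloring.
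\end{proof}

In particular, the colorings of an intersection of $k$ matroids are connected by recolorings as soon as there are more than $\sum_i\chi(M_i)$ colors.

\end{document}
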